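\documentclass[12pt]{article}
\usepackage{amsmath, amsthm, amssymb, fullpage}

\newtheorem{theorem}{Theorem}[subsection]
\numberwithin{equation}{theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{question}[theorem]{Question}

\def\AAA{\mathbb{A}}
\def\FF{\mathbb{F}}
\def\KK{\mathbb{K}}
\def\LL{\mathbb{L}}
\def\PP{\mathbb{P}}
\def\QQ{\mathbb{Q}}
\def\ZZ{\mathbb{Z}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\del}{\partial}
\newcommand{\ol}{\overline}
\DeclareMathOperator{\alg}{alg}
\DeclareMathOperator{\Fr}{Fr}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\perf}{perf}
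\DeclareMathOperator{\sh}{sh}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}

\title{Wild ramification along graphs of Frobenius}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We intersect a correspondence over a finite field with the graph of the $n$-th
power of Frobenius. When the intersections are curves, we prove that their Euler
characteristics, with any constructible coefficients, eventually satisfy a linear
recurrence in $n$; so do their genera, if the curves are irreducible. There is no
hypothesis of properness, smoothness or tameness, and none on the characteristic.
We also show that the Swan conductor of a sheaf along the arc
$(t,t^{q^n},\dots,t^{q^{mn}})$ is eventually a polynomial in $q^n$ with periodic
coefficients.
\end{abstract}

\section*{Introduction}

Let $c_1,c_2: C \to X$ be a correspondence on a variety over $\FF_q$, and let
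$C_n \subseteq C$ be the locus where $c_2 = \Fr^n \circ c_1$. When the $C_n$ are
finite, their cardinalities are governed by trace formulas. This is the subject
of a conjecture of Deligne, proved by Pink \cite{pink} assuming resolution of
singularities and by Fujiwara \cite{fujiwara} in general. The properness
hypothesis in that conjecture was removed, for the purpose of counting points,
in the work of Hrushovski \cite{hrushovski}, Varshavsky \cite{varshavsky}, and
Shuddhodan and Varshavsky \cite{sv}. It is natural to ask whether the geometry of
$C_n$ is equally regular in $n$ when $C_n$ has positive dimension. The Hermitian
curves, and Deligne--Lusztig varieties more generally, are of this form. Their
invariants are computed from explicit compactifications, and we know of no
published result for a general correspondence, even when the $C_n$ are curves.

In this paper, we settle the case of curves in every characteristic. We show that
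if $\dim C_n \leq 1$ for large $n$, then for every constructible $\ell$-adic
sheaf $\calF$ on $C$ the series
\[
\sum_{n} \chi_c(C_n,\calF)\, T^n
\]
is rational. The same holds with $\chi_c$ replaced by the sum of $2g-2$ over the
one-dimensional components of $C_n$ (Theorem~\ref{T:main}). Behind this is a local
statement (Theorem~\ref{T:local}). At all points at infinity of all the $C_n$, the
order of a suitable fixed differential is the value at $q^n$ of one of finitely
many polynomials. Which polynomial applies is decided by congruences on $n$ and
finitely many inequalities between valuations.

The difficulty is wild ramification. A cover of the target of $c_2$ can be used to
eliminate wild ramification in the fibres of $c_2$. On $C_n$, however, this cover
reappears as a cover of the target of $c_1$, and creates new wild ramification.
We show that the regress stops. As $n \to \infty$, valuations separate into
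scales $1, q^n, q^{2n}, \dots$, and the cover needed at one scale causes damage
only at smaller scales.

The passage to a valued difference field in the limit $n \to \infty$ is due to
Hrushovski \cite{hrushovski}. Wild ramification and uniformization for such fields
have been studied by Dor and Hrushovski \cite{dor-hrushovski}, and
Theorem~\ref{T:uniformize} belongs to that circle of ideas; we derive it directly
from Kuhlmann's stability theorem \cite{kuhlmann}. Eliminating wild ramification
by extending the base goes back to Epp \cite{epp}. We claim no novelty for the
statement on finite $C_n$ (Proposition~\ref{P:finite}), which can be obtained by
the methods of \cite{varshavsky, sv}. We include a short proof, using a variant of
Pink's blowup.

The general question remains open here: we prove nothing when the image of $C_n$
in $X$ has dimension at least $2$ (see Question~\ref{Q:higher}).

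\section{Frobenius reductions}

In this section, we reduce difference equations to smooth correspondences, and we
count solutions when they are finite in number.

\subsection{Systems and correspondences}

\begin{notation}
Let $q$ be a power of a prime $p$, let $k$ be an algebraic closure of $\FF_q$, and
let $\ell \neq p$ be a prime. We always write $Q = q^n$. The $q$-power Frobenius
of an $\FF_q$-scheme, and its base change to $k$, are denoted by $\Fr$. Valuations
are written additively.
\end{notation}

\begin{defn}
A sequence of rational numbers, defined for large $n$, is \emph{recurrent} if it
satisfies a linear recurrence with constant coefficients for large $n$. It does
not matter in which extension of $\QQ$ the coefficients are taken. Recurrent
sequences form a ring, which is stable under shifts and contains the periodic
sequences. We will use the Hadamard quotient theorem \cite{vdp}: if $a_n, b_n$ are
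recurrent, and $b_n \neq 0$ and $a_n/b_n \in \ZZ$ for large $n$, then $a_n/b_n$ is
recurrent.
\end{defn}

\begin{defn}
A \emph{difference polynomial} in $x = (x_1,\dots,x_N)$ is an element of
$\FF_q[x,\sigma x,\sigma^2 x,\dots]$. A \emph{difference function} is a formal
quotient of two of these; it is \emph{defined} where its denominator is nonzero.
Given $n$, we evaluate these expressions by letting $\sigma$ be the $Q$-th power
map. A \emph{system} $Z$ is a finite Boolean combination of equations $f = 0$,
with $f$ a difference polynomial. It defines a constructible set
$Z_n \subseteq \AAA^N_k$ for each $n \geq 1$.
\end{defn}

\begin{defn}
A \emph{smooth correspondence of relative dimension $r$} consists of smooth affine
$\FF_q$-schemes $C, X$ and maps $c_1,c_2: C \to X$, with $c_2$ smooth of relative
dimension $r$. Let $C_n \subseteq C_k$ be the closed subscheme where
$c_2 = \Fr^n \circ c_1$. Since $d\Fr = 0$, it is smooth of pure dimension $r$ (or
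empty), with tangent bundle $\ker(dc_2)$. After a closed embedding
$C \subseteq \AAA^N$, the $C_n$ are defined by a system.
\end{defn}

\begin{lemma} \label{L:stratify}
For any system $Z$, there are finitely many smooth correspondences $C^{(i)}$ and
integers $a_i \geq 0$ such that, for large $n$, $Z_n$ is a disjoint union of
locally closed subvarieties isomorphic to the $C^{(i)}_{n-a_i}$. We may require
the following of each $C = C^{(i)}$.
\begin{enumerate}
\item[(a)] The schemes $C, X$ are integral, and $(c_1,c_2)$ is an immersion.
\item[(b)] If $r=0$, then $c_1$ is quasi-finite.
\item[(c)] If $r=1$, then there is a unit $u$ on $C$ such that $du$ generates the
relative differentials of $c_2$.
\end{enumerate}
\end{lemma}
\begin{proof}
After replacing $x$ by $(x,\sigma x,\dots,\sigma^{m}x)$, we may assume that
$Z_n = \{x : (x,x^Q) \in Z\}$ for a constructible set
$Z \subseteq \AAA^N \times \AAA^N$ over $\FF_q$. By noetherian induction, we may
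assume that $Z$ is locally closed and integral, and it suffices to treat a dense
open subset of $Z$. Let $X_1,X_2$ be the closures of the two projections of $Z$.
For $x \in Z_n$, both $x$ and $x^Q$ lie in $X_1 \cap X_2$. If $X_1 \neq X_2$, we
may therefore replace $Z$ by a proper closed subset.

Suppose that $X_1 = X_2$. Replacing $Z$ by its reduced preimage under
$1 \times \Fr^a$ replaces $n$ by $n-a$. For large $a$, it makes the second
projection to $X_2$ generically smooth. Both projections are dominant, so all the
requirements hold after shrinking.
\end{proof}

\subsection{Finite reductions}

\begin{prop} \label{P:finite}
If $Z$ is a system and $Z_n$ is finite for large $n$, then $\# Z_n$ is recurrent.
\end{prop}
\begin{proof}
It suffices to treat $C \subseteq X \times X$ as in Lemma~\ref{L:stratify}, with
$r=0$. Put $d = \dim X$.

Let $S$ be the set of pairs $(z,v)$, where $z$ is a scheme point of $C$ and $v$ is
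a valuation on its residue field having no centre on $C$. We claim that for each
such pair there are a power $M$ of $q$ and a fraction $f = a/b$, with
$a,b \in \calO(X)$ and $b$ nonzero at $c_1(z)$ and $c_2(z)$, such that
\begin{equation} \label{eq:fail}
v(c_1^* f) > 0, \qquad v(c_2^* f) < v(c_1^* f^M).
\end{equation}
Indeed, $c_1(z)$ and $c_2(z)$ have the same dimension. If they are distinct, take
$f \in \calO(X)$ vanishing at the first and not at the second. If they are equal,
note that $v$ is nontrivial of finite rank, and that the residue field of $z$ is
finite over that of $c_1(z)$. We can thus take $f$ with $v(c_1^*f)$ positive and
in the largest archimedean class, and then take $M$ large.

The set $S$ is compact for the constructible topology on the valuation spectrum of
$\calO(C)$ \cite{huber}, and the conditions above are constructible. Hence
finitely many fractions $f_1,\dots,f_s$ and one $M = q^m$ suffice for all of $S$.

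Let $\xi,\eta$ be the coordinates on $\PP^1 \times \PP^1$. Let
$R \to \PP^1 \times \PP^1$ be obtained by gluing
\[
\Spec \FF_q[\xi,\eta/\xi^M] \qquad \text{and} \qquad
\Spec \FF_q[\xi^{-1},\xi^M/\eta]
\]
along the torus. The map $(\xi,\eta) \mapsto (\xi,\eta^q)$ lifts to an
endomorphism of $R$, and $\xi \mapsto (\xi,\xi^M)$ lifts to a map $\PP^1 \to R$.
Choose a projective compactification $\ol{X}$ of $X$, and a proper birational map
$\tilde{X} \to \ol{X}$ such that the $f_i$ define morphisms $\tilde{X} \to \PP^1$.
Put
\[
W = (\tilde{X} \times \tilde{X}) \times_{(\PP^1 \times \PP^1)^s} R^s,
\]
with its map $\rho: W \to \ol{X} \times \ol{X}$. Then $1 \times \Fr$ lifts to
$\Phi: W \to W$, and $(1,\Fr^m)$ lifts to $\gamma: \tilde{X} \to W$.

The locally closed set $\rho^{-1}(C)$ is closed in $W$. To see this, consider a
point of $W$ with values in a valuation ring, whose generic point maps to
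$z \in C$. By the definition of $R$, the induced valuation satisfies
\eqref{eq:fail} for none of the $f_i$. It therefore has a centre on $C$.

Choose an open subset of $X \times X$ in which $C$ is closed. On it, $C$ has a
cycle class with supports in $C$. By pullback and excision, we obtain a class
$\alpha \in H^{2d}(W_k,\QQ_\ell(d))$. The graph of $\Fr^n$ meets $C$ transversely
and $\tilde{X} \to \ol{X}$ is birational, so for $n > m$,
\[
\# C_n = \int_{\tilde{X}_k} \gamma^* (\Phi^*)^{n-m} \alpha.
\]
Since $H^{2d}(W_k,\QQ_\ell(d))$ is finite dimensional, this is recurrent.
\end{proof}

\section{Sums over places}

In this section, we show that the total order of the poles of a difference
function, over a set of places defined by inequalities, is recurrent.

\subsection{Limit places}

\begin{hypothesis} \label{H:curve}
Until the end of Subsection~\ref{subsec:local}, fix a smooth correspondence $C$ of
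relative dimension $1$, a closed embedding $x: C \to \AAA^N$, and a unit $u$ on
$C$ such that $du$ generates the relative differentials of $c_2$. Let $\del$ be
the derivation of $\calO(C)$ over $c_2^*\calO(X)$ with $\del u = u$. It restricts
to $u\,d/du$ on each $C_n$.
\end{hypothesis}

\begin{defn}
Take finitely many monic polynomials, of degrees $\delta_i$, whose coefficients
are difference functions of $x$. The associated \emph{splitting cover} $Y$ is the
system in variables $y = (x,z)$ which says that $x \in C_n$, that the polynomials
are defined and separable at $x$, and that $z$ lists the roots of each in some
order. Thus $Y_n$ is finite \'etale of degree $\prod_i \delta_i!$ over an open
subset of $C_n$. We allow the case $Y = C$.

We have $\del(\sigma^j y) = 0$ for $j \geq 1$. By implicit differentiation, $\del$
therefore takes any difference function of $y$ to another one, independent of $n$.
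\end{defn}

\begin{defn}
A \emph{place} $P$ of $Y_n$ is a closed point of the smooth compactification of a
component of $Y_n$. It is a \emph{boundary place} if it does not lie in $Y_n$.
Write $K_P$ for the completed function field, and $v_P$ for the valuation on
$K_P^{\alg}$ with $v_P(K_P^\times) = \ZZ$.

A \emph{valuative condition} is a finite Boolean combination of inequalities
$v(f) \geq v(g)$, with $f,g$ difference polynomials. This includes the equations
$f=0$. We say that $P$ satisfies the condition if the tuple $y$ of elements of
$K_P$ does.
\end{defn}

\begin{lemma} \label{L:bezout}
For each difference function $f$ there is an integer $e$ such that
$|v_P(f)| \leq Q^e$, for all $n$ and all places $P$ of $Y_n$ such that $f$ is
defined and nonzero in $K_P$.
\end{lemma}
\begin{proof}
The equations of $Y_n$, and the numerator and denominator of $f$, have degrees
bounded by a fixed power of $Q$. Apply B\'ezout's theorem.
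\end{proof}

\begin{defn} \label{D:limit}
A \emph{limit place} consists of places $P_i$ of $Y_{n_i}$, with
$n_i \to \infty$, and a nonprincipal ultrafilter on the indices. ``Almost all
$i$'' refers to this ultrafilter. Put $K_i = K_{P_i}$, and let
$\KK \subset \LL$ be the ultraproducts of the fields $K_i \subset K_i^{\alg}$.

The field $\LL$ is algebraically closed. It has a valuation $v$ and an
automorphism $\sigma$ with $v(\sigma a) = Q v(a)$, where $Q$ now denotes the
infinite integer $(q^{n_i})$. Put
\[
F = \FF_q(y,\sigma y,\sigma^2 y,\dots) \subseteq \KK.
\]
Since $c_2(x) = c_1(\sigma x)$, the tuple $x$ has transcendence degree at most $1$
over $\FF_q(\sigma x)$. Hence $\FF_q(y,\dots,\sigma^j y)$ has transcendence degree
at most $j + O(1)$.
\end{defn}

\subsection{Degrees}

\begin{lemma} \label{L:degree}
Let $Z$ be a system in the variables $y$. Let $G$ be a difference function which
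is defined, with $\del G \neq 0$, on each $Y_n \cap Z_n$. Let $D_n$ be the sum of
the degrees of $G$ on those components of $Y_n$ whose generic point satisfies $Z$.
Then $D_n$ is recurrent.
\end{lemma}
\begin{proof}
We claim that there is a nonzero difference polynomial $h$ in one variable with
the following property for large $n$. Suppose that $G$ is defined in $K_P$, and
takes at $P$ a value $\lambda \in k$ with $h(\lambda) \neq 0$. Then $P$ is a point
of $Y_n$, and it lies in $Z_n$ if and only if the generic point of its component
does.

Otherwise, enumerate the nonzero difference polynomials, and take a counterexample
$P_i$ for the product of the first $i$, with $n_i \geq i$. At the resulting limit
place, the residues of $G,\sigma G,\dots$ are algebraically independent. By
Abhyankar's inequality and the bound in Definition~\ref{D:limit}, $v(F^\times)$
has finite rational rank. If $v(f) \neq 0$ for some $f \in F^\times$, the values
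$Q^j v(f)$ would be linearly independent. So $v$ is trivial on $F$. For almost all
$i$, each coordinate and each polynomial occurring in $Y$ or $Z$ is then either
zero in $K_i$ or a unit at $P_i$. Such a $P_i$ is not a counterexample, which
proves the claim.

It follows that if $h(\lambda) \neq 0$, then $G$ takes the value $\lambda$ at
exactly $D_n$ points of $Y_n \cap Z_n$. For fixed large $e$, the finite set
$\Lambda_n = \{\lambda : \sigma^e \lambda = \lambda,\ h(\lambda) \neq 0\}$ is
nonempty for large $n$. By Proposition~\ref{P:finite}, both $\#\Lambda_n$ and
$D_n \cdot \#\Lambda_n$ are recurrent. We conclude by the Hadamard quotient
theorem.
\end{proof}

\begin{prop} \label{P:sum}
Let $\theta$ be a valuative condition, and let $g$ be a difference function which
is defined whenever $\theta$ holds. Then the sum of $\max\{0,-v_P(g)\}$, over the
places $P$ of $Y_n$ satisfying $\theta$, is recurrent.
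\end{prop}
\begin{proof}
We partition according to which of the polynomials involved vanish. We may thus
restrict to the components whose generic point satisfies a system $Z$, such that
on $Z$ the function $g$ is defined, $\del g$ is either zero or nowhere zero, and
$\theta$ is a Boolean combination of conditions $v(a_j) \geq 0$ with $a_j$ defined.
Split further according to whether $v(u) \geq 0$. By inclusion-exclusion, we may
assume that $\theta$ is the condition
\[
v(a_1) \geq 0, \quad \dots, \quad v(a_s) \geq 0,
\]
where $a_1$ is $u$ or $u^{-1}$. If $\del g = 0$ on $Z$, replace $g$ by $g + a_1$.
This does not change the sum, and makes $\del g$ nowhere zero on $Z$.

Choose $e \geq 1$ with $|v_P(f)| < Q^e$ whenever $f$ is one of $g,a_1,\dots,a_s$
and is nonzero in $K_P$. Put
\[
A = \sigma^e a_1 + \sigma^{2e} a_2 + \cdots + \sigma^{se} a_s.
\]
If $P$ satisfies $\theta$, then $A$ and $a_1$ are regular at $P$. If not, let $j$
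be the last index with $v_P(a_j) < 0$. Then both $A+g$ and $A+a_1$ have valuation
$Q^{je} v_P(a_j)$. The sum in question is therefore $\deg(A+g) - \deg(A+a_1)$.
Since $\del A = 0$, Lemma~\ref{L:degree} applies to both terms.
\end{proof}

\section{Uniformization at a limit place}

In this section, we construct a local parameter at a limit of boundary places,
over which there is no wild ramification.

\subsection{Valued fields}

\begin{notation}
For a subfield $K$ of an algebraically closed valued field, write $K^{\perf}$ for
its perfect closure and $K^{\sh}$ for its strict henselization, or $K^{\sh,v}$ to
specify the valuation. The valuation ring of $K^{\sh}$ is the strict henselization
of that of $K$. A finitely generated extension is \emph{Abhyankar} if its
transcendence degree is the sum of the residual transcendence degree and the
relative rational rank.

We use the following standard property of composite valuations. Let $w$ be a
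coarsening of $v$, let bars denote residue fields for $w$, and let $\ol{v}$ be the
induced valuation. Then a subextension $K'$ of $K^{\sh,w}/K$ lies in $K^{\sh,v}$
if and only if $\ol{K'} \subseteq \ol{K}^{\sh,\ol{v}}$.
\end{notation}

\begin{lemma} \label{L:stability}
Let $K'/K$ be a finitely generated Abhyankar extension, with $K$ finite or
algebraically closed. Let $s$ be a tuple consisting of lifts of a basis of the
free abelian group $v(K'^\times)/v(K^\times)$ and lifts of a separating
transcendence basis of the residue extension. Then $K' \subseteq K(s)^{\sh}$.
\end{lemma}
\begin{proof}
Kuhlmann's theorem \cite[Theorem~1.1]{kuhlmann} says that a finitely generated
Abhyankar extension of a defectless valued field is defectless. Hence the finite
extension $K'/K(s)$ has no defect. It has ramification index $1$ and separable
residue extension, so it is unramified.
\end{proof}

\begin{lemma} \label{L:coordinate}
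Let $t$ be a unit whose residue is transcendental over the residue field $\ol{B}$
of $B$. Let $s$ be a unit of $B(t)^{\sh}$ whose residue has nonzero differential
over $\ol{B}$. Then $B(s)^{\sh} = B(t)^{\sh}$.
\end{lemma}
\begin{proof}
The valuation ring of $B(t)$ is the local ring of $\calO_B[t]$ at the generic
point of the special fibre. The element $s$ comes from an \'etale neighborhood of
that point. By the Jacobian criterion, this neighborhood is also \'etale over
$\calO_B[s]$ at the point in question. The two strict henselizations therefore
coincide.
\end{proof}

\subsection{Scales}

\begin{hypothesis} \label{H:limit}
For the rest of this section, fix a limit place formed from boundary places of the
curves $C_{n_i}$. Let $\Omega$ be the algebraic closure of $F$ in $\LL$, and put
$\Gamma = v(\Omega^\times)$. Some coordinate has a pole, so $\Gamma \neq 0$. We
have $v(\sigma\Omega^\times) = Q\Gamma$, and $\Omega$ has transcendence degree at
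most $1$ over $\sigma\Omega$.
\end{hypothesis}

\begin{lemma} \label{L:scales}
There is $t_0 \in F$ with $v(t_0)>0$ and
$\Gamma = \bigoplus_{j \geq 0} \QQ \cdot Q^j v(t_0)$. Moreover, every finitely
generated subfield of $\Omega$ containing $\FF_q$ is Abhyankar over $\FF_q$.
\end{lemma}
\begin{proof}
For positive $\gamma \in \Gamma$, let $h(\gamma)$ be the limit of
$\log \gamma / \log Q$ along the ultrafilter. It is nonnegative because the
$v_{P_i}$ are integral on $K_i$, and finite by Lemma~\ref{L:bezout}. Also
$h(Q\gamma) = h(\gamma)+1$. Choose $t_0 \in F$ with $v(t_0)>0$ and
$h(v(t_0)) < 1 + \inf h$. Then $v(t_0)$ is infinitely smaller than every positive
element of $Q\Gamma$. Since $\Gamma/Q\Gamma$ has dimension at most $1$, we get
$\Gamma = \QQ v(t_0) \oplus Q\Gamma$. By iteration,
\[
\Gamma = \Delta_j \oplus Q^j \Gamma, \qquad
\Delta_j = \bigoplus_{i<j} \QQ \cdot Q^i v(t_0),
\]
and $\Delta_j$ is a convex subgroup. Any positive $\gamma \notin \Delta_j$ has
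$h(\gamma) \geq j$, so $\Gamma = \bigcup_j \Delta_j$.

Let $v_j$ be the coarsening of $v$ with value group $\Gamma/\Delta_j$. A finitely
generated field $E \subset \Omega$ has finite rational rank, so $v_j$ is trivial
on $E$ for large $j$. Then $E$ embeds, with its valuation, in the residue field
$\ol{\Omega}$ of $v_j$. The induced valuation is trivial on the residue field
$\kappa$ of $\sigma^j \Omega$. The extension $\ol{\Omega}/\kappa$ has
transcendence degree at most $j$, and the residues of
$t_0,\dots,\sigma^{j-1}t_0$ have independent values. Thus $E$ lies in a finitely
generated Abhyankar extension $E'$ of $\FF_q$. Abhyankar's inequalities for $E'/E$
and $E/\FF_q$ add up to an equality, so both are equalities.
\end{proof}

We keep the notation $t_0$ and $v_j$. Note that $v_0 = v$, and that $\sigma$
carries $v_j$ to the restriction of $v_{j+1}$ to $\sigma\Omega$.

\subsection{Elimination of wild ramification}

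\begin{theorem} \label{T:uniformize}
There is a finitely generated extension $E \subset \Omega$ of $\FF_q(x,t_0)$, with
$EF/F$ separable, having the following property. Put $B = \sigma(E)^{\perf}$ and
$M = EB$. Then there is $t \in M$ with
\begin{equation} \label{eq:uniformize}
v(t) > 0, \qquad v(t) \notin \QQ\, v(B^\times), \qquad M \subseteq B(t)^{\sh}.
\end{equation}
\end{theorem}
\begin{proof}
Choose $m$ so that $E_0 = \FF_q(x,\dots,\sigma^m x)$ contains $t_0$. For any finite
extension $E$ of $E_0$, the extension $M/B$ is finitely generated of transcendence
degree $1$. Indeed, the degree is at most $1$ by Definition~\ref{D:limit}, and
$v(t_0) \notin \QQ\, v(B^\times)$. For the same reason, if $j \geq 1$ then $t_0$
is a unit for $v_j$ whose residue is transcendental over the residue field of $B$.

We prove the following statement by descending induction on $j$.
\begin{enumerate}
\item[$(*_j)$] There are a finite separable extension $E$ of $E_0$ and an element
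$t \in M$ with $M \subseteq B(t)^{\sh,v_j}$. If $j \geq 1$, then $t$ is a unit for
$v_j$ whose residue is transcendental over the residue field of $B$. If $j = 0$,
then $0 < v(t) \notin \QQ\, v(B^\times)$.
\end{enumerate}
For large $j$, take $E = E_0$. Then $v_j$ is trivial on $M$, and we take $t$ to be
a separating transcendence basis of $M$ over the perfect field $B$.

Suppose that $E,t$ satisfy $(*_{j+1})$. Put $w = v_{j+1}$, let bars denote residues
for $w$, and let $\ol{v}$ be the valuation induced by $v_j$. The extension
$\ol{M}/\ol{B}$ is finitely generated of transcendence degree $1$. It is Abhyankar
for $\ol{v}$, as the element $\ol{t}_0$ shows. Apply Lemma~\ref{L:stability} over
$\ol{B}^{\alg}$, which is the residue field of $B^{\sh,w}$ because $B$ is perfect.
Descending to a finite level, we obtain a finite subextension $B'$ of
$B^{\sh,w}/B$ and an element $\ol{s} \in \ol{M}\,\ol{B'}$ with
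\begin{equation} \label{eq:residual}
\ol{M}\,\ol{B'} \subseteq \ol{B'}(\ol{s})^{\sh,\ol{v}}.
\end{equation}
Lift $\ol{s}$ to $s \in MB'$. After inverting $s$ if necessary, it satisfies the
condition imposed on $t$ in $(*_j)$, relative to $B'$.

By \eqref{eq:residual}, $\ol{t}$ is separable over $\ol{B'}(\ol{s})$, so
$d\ol{s} \neq 0$. Lemma~\ref{L:coordinate} gives
$MB' \subseteq B'(t)^{\sh,w} = B'(s)^{\sh,w}$. The residue field of $MB'$ is
$\ol{M}\,\ol{B'}$, because $B'/B$ is unramified for $w$. Hence
\eqref{eq:residual} implies
\begin{equation} \label{eq:lifted}
MB' \subseteq B'(s)^{\sh,v_j}.
\end{equation}

It remains to realize $B'$ by enlarging $E$. Write $B' = B(\beta)$. After replacing
$\beta$ by $\beta^{p^a}$ for some $a$, we have $\beta \in \sigma(E)^{\sh,v_{j+1}}$.
Therefore $\beta = \sigma\alpha$ with $\alpha \in E^{\sh,v_j}$. Put
$E' = E(\alpha)$, so that $B' = \sigma(E')^{\perf}$. Since $E'/E$ is unramified
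for $v_j$, \eqref{eq:lifted} gives $E'B' \subseteq B'(s)^{\sh,v_j}$. Thus $E',s$
satisfy $(*_j)$.
\end{proof}

The next lemma expresses the fact that Frobenius is a contraction.

\begin{lemma} \label{L:rigid}
Take $E,t$ as in Theorem~\ref{T:uniformize}, and let $F'$ be the perfect closure of
the field generated by $E,\sigma E,\dots$. Let $\tau,\tau': F' \to \LL$ be
$\FF_q$-embeddings which preserve $v$ and commute with $\sigma$. Suppose that
\[
d(a) := v(\tau a/\tau' a - 1) > 0 \qquad (a \in M^\times),
\]
and that $\tau t = \tau' t$. Then $\tau = \tau'$.
\end{lemma}
\begin{proof}
For $\gamma > 0$, call a subfield $K \subseteq M$ \emph{$\gamma$-close} if
$d \geq \gamma$ on $K^\times$. This property is inherited in two ways.

First, let $s \in M$ satisfy $d(s) \geq \gamma$ and
$v(\sum b_j s^j) = \min_j v(b_j s^j)$ for all $b_j \in K$. Then $K(s)$ is
$\gamma$-close, as one sees term by term.

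Second, any $K'$ with $K \subseteq K' \subseteq M \cap K^{\sh}$ is $\gamma$-close.
It is enough to check this on units, since $K$ and $K'$ have the same value group.
The maps $\tau,\tau'$ agree on the residue field of $K'$, so they extend to maps
$\calO_K^{\sh} \to \calO_\LL$ which agree on the residue field. Modulo the ideal
of elements of valuation at least $\gamma$, these extensions agree on $\calO_K$.
They then agree everywhere, because $\calO_K^{\sh}$ is ind-\'etale over $\calO_K$.

By Lemma~\ref{L:scales}, we may apply Lemma~\ref{L:stability} to $E/\FF_q$; let
$s_1,\dots,s_r$ be the resulting tuple. Suppose that $\gamma = \min_j d(s_j)$ is
finite. Then $E$ is $\gamma$-close, so $\sigma(E)^{1/p^a}$ is
$(Q\gamma/p^a)$-close. By \eqref{eq:uniformize}, for some $a$ all the $s_j$ lie in
the strict henselization of $\sigma(E)^{1/p^a}(t)$. As $d(t) = \infty$, this gives
$\gamma \geq Q\gamma/p^a$, which is absurd. Hence $E$ is $\gamma$-close for every
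$\gamma$. So $\tau = \tau'$ on $E$, and thus on $F'$.
\end{proof}

\section{Conductors and Euler characteristics}

We now compute the order of $du/u$ at a limit place, and deduce the main results
by compactness.

\subsection{Orders at the boundary}
\label{subsec:local}

\begin{notation}
For a boundary place $P$ of $C_n$, put $\delta(P) = \ord_P(du/u) + 1$.
\end{notation}

\begin{prop} \label{P:formula}
Assume Hypothesis~\ref{H:limit}, and take $t_0, E, t$ as above. Write
$EF = F(z_1)$, and let $z$ list the conjugates of $z_1$ over $F$. Then there are an
ordinary positive integer $e$ and a polynomial $f \in \QQ[T]$ such that
\[
v_{P_i}(t_0) = e, \qquad \delta(P_i) = f(q^{n_i})
\]
for almost all $i$.

The same equalities, with the same $e,f$, hold for any second limit of boundary
places with the following two properties. Its integers $n_i$ have the same limit
in $\widehat{\ZZ}$, and its field $\LL$ contains a tuple $z$ such that $(x,z)$
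satisfies the same valuative conditions as the given tuple.
\end{prop}
\begin{proof}
Let $L = \KK(z_1)$. It is an ultraproduct of separable extensions $L_i/K_i$ of
constant degree. It contains $M$, and $\sigma(F') \subseteq L^p$, because
$n_i \to \infty$. Let $v_L = [L:\KK]\, v$ be its normalized valuation. Note that a
continuous $k$-embedding of $L_i$ is determined by its values on $x$ and $z_1$.

\emph{Step 1: $L_i$ is tame over $k((t_i))$.} Here $t = (t_i)$. The derivation
$\del$ kills $B$ but not $u$, and $u$ is separable over $B(t)$. So
$\del t \neq 0$, and $L_i/k((t_i))$ is separable. Suppose it is wild for almost all
$i$. Choose elements $\tau_i$ of the wild inertia group of $k((t_i))$ which act
nontrivially on $L_i$. Their ultraproduct $\tau$ fixes $t$, commutes with $\sigma$,
and satisfies $v(\tau a/a-1)>0$ for all $a \neq 0$. By Lemma~\ref{L:rigid} it
fixes $x$ and $z_1$, a contradiction. We may therefore write
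\[
L_i = k((\pi_i)), \qquad t_i = \pi_i^{m_i}, \qquad p \nmid m_i.
\]
Put $\pi = (\pi_i)$ and $m = (m_i)$.

\emph{Step 2: the normalization of $v_L$.} Choose generators $f_j(Q) v(t_0)$ of the
finitely generated group $v(E^\times) + \ZZ v(t)$, with $f_j \in \QQ[T]$ and
$f_0 = 1$. Put $\lambda = v_L(t_0)$. The nonstandard integers $f_j(Q)\lambda$ have
no common prime factor. Indeed, such a factor would divide $m$, and so differ from
$p$. For $\zeta$ a root of unity of that order, the automorphism
$\pi \mapsto \zeta\pi$ would fix $t$. It would also satisfy $v(\tau a/a - 1)>0$ on
$M^\times$, since $v(M^\times) = v(B^\times) + \ZZ v(t)$. This contradicts
Lemma~\ref{L:rigid}. So if $D$ is a common denominator for the coefficients of the
$f_j$, then
\begin{equation} \label{eq:lambda}
\lambda = D / \gcd_j (D f_j(Q)).
\end{equation}
Since $f_0 = 1$, this is an ordinary integer, which depends only on the $f_j$ and
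on $Q$ modulo $D$.

\emph{Step 3: the conjugates of $L$.} Let $\calT$ be the set of $\FF_q$-embeddings
$\tau: F' \to \LL$ which fix $x$, preserve $v$, commute with $\sigma$, and satisfy
\[
v\big(\tau a/a - \zeta^{v_L(a)}\big) > 0 \qquad (a \in M^\times)
\]
for some root of unity $\zeta \in k$. By Step 2, $\zeta = \zeta(\tau)$ is unique.
Every $\KK$-embedding of $L$ gives an element of $\calT$, with $\zeta$ the residue
of $\tau\pi/\pi$. Distinct embeddings give distinct elements.

Conversely, let $\tau' \in \calT$ and $\zeta = \zeta(\tau')$. Then
$\epsilon = \tau' t/(\zeta^m t)$ has residue $1$. The substitutions
$\pi_i \mapsto \zeta \epsilon_i^{1/m_i} \pi_i$, using the root of residue $1$,
define continuous $k$-embeddings $\tau_i$ of $L_i$. Their ultraproduct agrees with
$\tau'$ on $t$, and hence on $F'$ by Lemma~\ref{L:rigid}. So almost all $\tau_i$
fix $x$, and therefore $K_i$. Thus $\calT$ is the set of $\KK$-embeddings of $L$.
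In particular,
\begin{equation} \label{eq:e}
v(t_0) = \lambda/\#\calT.
\end{equation}

\emph{Step 4: the different.} Let $\varpi$ be an ultraproduct of uniformizers of
the $K_i$. The usual formula for the different \cite[III.6--7]{serre} gives
\[
v\left( \frac{d\varpi/\varpi}{d\pi/\pi} \right)
= \sum_{\tau \in \calT,\ \tau \neq 1} v(\tau\pi/\pi - 1).
\]
The terms with $\zeta(\tau) \neq 1$ vanish. In the others we may replace $\pi$ by
$t$, because $p \nmid m$. Since also $dt/t = m\, d\pi/\pi$, the element
$\delta = (\delta(P_i))$ is given by
\begin{equation} \label{eq:delta}
\delta = v(t/\del t) - \sum_{\tau \neq 1,\ \zeta(\tau) = 1} v(\tau t/t - 1).
\end{equation}
Here $\del t$ lies in $F'$. It is computed from $\del x \in \calO(C)^N$, the
separability of $z_1$ over $F$, and the vanishing of $\del$ on $\sigma(F')$. Also
$\tau t \in \Omega$. Hence $\delta \in \Gamma$, and the first assertion follows
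from \eqref{eq:e} and Lemma~\ref{L:scales}.

For the second assertion, let $F''$ be the perfect closure of the difference field
generated by $(x,z)$. By assumption it is isomorphic, as a valued difference field,
to its counterpart at the second limit place. The isomorphism carries $t_0,E,t$ to
data satisfying Lemma~\ref{L:scales} and Theorem~\ref{T:uniformize}. It preserves
$\del t$, and it preserves the polynomial in $Q$ which expresses $v(a)/v(t_0)$ for
each $a \in F''^\times$. The residue of $Q$ modulo any ordinary integer is also the
same at both places. By \eqref{eq:lambda}, so are $\lambda$ and the residues of the
$v_L(a)$. Each element of $\calT$ sends $z_1$ to one of its conjugates, so it takes
values in $F''$, and $\zeta(\tau)$ lies in the residue field of $F''$. Thus the
sets $\calT$ correspond, and \eqref{eq:e} and \eqref{eq:delta} yield the same $e$
and $f$.
\end{proof}

\begin{theorem} \label{T:local}
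Under Hypothesis~\ref{H:curve}, there is a finite set $\Sigma \subset \QQ[T]$ with
the following properties.
\begin{enumerate}
\item[(a)] For large $n$, every boundary place $P$ of $C_n$ has
$\delta(P) = f(q^n)$ for some $f \in \Sigma$.
\item[(b)] Let $f \in \Sigma$, and let $\psi$ be a valuative condition on $x$. Then
the number of boundary places $P$ of $C_n$ which satisfy $\psi$ and
$\delta(P) = f(q^n)$ is recurrent.
\end{enumerate}
\end{theorem}
\begin{proof}
Define a \emph{rule} to consist of:
\begin{itemize}
\item a congruence class of integers;
\item a monic polynomial whose coefficients are difference functions of $x$;
\item a valuative condition $\theta(x,z)$;
\item a difference function $t_0(x)$, a positive integer $e$, and $f \in \QQ[T]$.
\end{itemize}
The rule \emph{applies} to a boundary place $P$ of $C_n$ if $n$ lies in the
congruence class, the polynomial is defined and separable over $K_P$, and $\theta$
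holds for some ordering $z$ of its roots in $K_P^{\alg}$. The rule is
\emph{correct} if for large $n$, whenever it applies to $P$, the function $t_0$ is
defined in $K_P$ and we have $v_P(t_0) = e$ and $\delta(P) = f(q^n)$. There are
countably many rules.

For any limit of boundary places, some correct rule applies to almost all $P_i$.
To see this, take the data of Proposition~\ref{P:formula}, with the minimal
polynomial of $z_1$ over $F$. Let the $j$-th rule impose the limiting class of the
$n_i$ modulo $j!$, together with the first $j$ valuative conditions satisfied by
$(x,z)$. Each of these rules applies to almost all $P_i$. If none were correct, we
could choose a counterexample to the $j$-th rule with $n \geq j$, for each $j$.
These would form a second limit place contradicting Proposition~\ref{P:formula}.

It follows that finitely many correct rules $R_1,\dots,R_s$ cover all boundary
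places for large $n$. Otherwise we could choose $P_i$, with $n_i \geq i$, to which
none of the first $i$ correct rules applies. This proves (a).

For (b), it suffices to count the places satisfying $\psi$ for which a given $R_j$
is the first rule that applies. We may fix the class of $n$ modulo all the moduli
involved. We may also fix the set $I$ of rules whose polynomial is defined and
separable over $K_P$. Let $Y$ be the splitting cover of the polynomials in $I$.
The places of $Y_n$ lying over the places to be counted are then described by a
valuative condition, since ``some ordering of the roots'' becomes a finite
disjunction. Let $t_0,e$ belong to $R_j$. The total order of the poles of $1/t_0$
at these places of $Y_n$ is $e \deg(Y/C)$ times the desired number. It is
recurrent by Proposition~\ref{P:sum}.
\end{proof}

\subsection{Global results}

\begin{remark} \label{R:brauer}
We recall the reduction from sheaves to covers \cite{illusie}. Let $\calF$ be a
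lisse $\ol{\QQ}_\ell$-sheaf on a connected $k$-variety $V$. Let $V' \to V$ be a
finite \'etale Galois cover, with group $G$, which trivializes the reduction of a
lattice in $\calF$. For any $k$-variety $U \to V$, the number $\chi_c(U,\calF)$ is
the pairing of the Brauer character of this reduction with the character of $G$ on
$\sum_j (-1)^j H^j_c(U \times_V V',\QQ_\ell)$. The latter character has rational
values \cite[Proposition~3.3]{deligne-lusztig}. By Artin's induction theorem, it is
therefore determined linearly by the dimensions of its invariants under the
subgroups $H \subseteq G$. Hence
\[
\chi_c(U,\calF) = \sum_{H \subseteq G} r_H\, \chi_c(U \times_V (V'/H)),
\]
with constants $r_H$ independent of $U$. The same formula holds for Swan conductors
along curves mapping to $V$. This is because the Swan character is the rational
valued character of a projective $\ZZ_\ell[G]$-module.
\end{remark}

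\begin{theorem} \label{T:main}
Let $X$ be a separated $\FF_q$-scheme of finite type, let $C$ be a separated
$k$-scheme of finite type, and let $c_1,c_2: C \to X_k$ be $k$-morphisms. Let $C_n$
be the reduced locus where $c_2 = \Fr^n \circ c_1$.
\begin{enumerate}
\item[(a)] Suppose that $\dim c_1(C_n) \leq 1$ for large $n$. Then
$\chi_c(C_n,\calF)$ is recurrent for every constructible $\ol{\QQ}_\ell$-sheaf
$\calF$ on $C$.
\item[(b)] Suppose that $\dim C_n \leq 1$ for large $n$. Then
$\sum_V (2g(V)-2)$ is recurrent, where $V$ runs over the one-dimensional
irreducible components of $C_n$ and $g$ denotes the geometric genus.
\end{enumerate}
\end{theorem}
\begin{proof}
Both quantities are additive for partitions of $C$ into locally closed subsets. In
(a), we push $\calF$ forward with compact supports along $(c_1,c_2)$ and stratify
the image. We may thus assume that $\dim C_n \leq 1$ and that $\calF$ is lisse. By
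Remark~\ref{R:brauer}, we may then assume that $\calF$ is constant.

After further stratification, $X$ and $C$ are affine. Descend $C, c_1, c_2$ to a
finite extension of $\FF_q$, and regard the result as a correspondence over
$\FF_q$. This replaces $C_n$ by a disjoint union of a fixed number of its Galois
conjugates, so we may assume that $C$ is defined over $\FF_q$. By
Lemma~\ref{L:stratify}, we reduce to a smooth correspondence of relative dimension
$0$, or to one satisfying Hypothesis~\ref{H:curve}.

The first case is Proposition~\ref{P:finite}. In the second case, $du/u$ has no
zeros or poles on $C_n$. Hence
\[
\chi_c(C_n) = -\sum_P \delta(P), \qquad
\sum_V (2g(V)-2) = \sum_P (\delta(P) - 1),
\]
where $P$ runs over the boundary places. Both sums are recurrent by
Theorem~\ref{T:local}.
\end{proof}

\begin{theorem} \label{T:swan}
Let $\calF$ be a constructible $\ol{\QQ}_\ell$-sheaf on $\AAA^{m+1}_k$. Let $s_n$
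be the Swan conductor at $t=0$ of its pullback along
$t \mapsto (t,t^{q^n},\dots,t^{q^{mn}})$. Then there is a periodic sequence of
polynomials $f_n \in \QQ[T]$ such that $s_n = f_n(q^n)$ for large $n$.
\end{theorem}
\begin{proof}
Let $u_0,\dots,u_m$ be the coordinates. Choose a dense affine open set $U$, defined
over $\FF_q$, on which $\calF$ is lisse and $u_0$ is invertible. The curve meets
$U$ for large $n$. By Remark~\ref{R:brauer} and descent as above, we may assume
that $\calF$ is the direct image of the constant sheaf along a finite \'etale map
$C \to U$ over $\FF_q$.

Hypothesis~\ref{H:curve} holds with $c_1 = (u_0,\dots,u_{m-1})$,
$c_2 = (u_1,\dots,u_m)$, and $u = u_0$. By the conductor-discriminant formula,
$s_n$ is the sum of $\delta(P)$ over the places of $C_n$ with $v_P(u)>0$. The
number of these places with $\delta(P) = f(q^n)$ is recurrent by
Theorem~\ref{T:local}. It is also bounded by $\deg(C/U)$, so it is eventually
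periodic.
\end{proof}

\begin{example}
Both denominators and periodicity occur in Theorem~\ref{T:swan}, already for $m=1$.
For the Artin--Schreier sheaf of $u_0^{-p}u_1^{-1}$, we have $s_n = 1 + q^n/p$ for
$n \geq 2$. For the Artin--Schreier sheaf of $c/u_0 - c/u_1$ with $c \in k$, we
have $s_n = 0$ if $c \in \FF_{q^n}$, and $s_n = 1$ otherwise.
\end{example}

\begin{question} \label{Q:higher}
Does Theorem~\ref{T:main}(a) hold, in every characteristic, without the hypothesis
on the dimension? Our proof uses the fact that the Euler characteristic of a curve
is a sum of contributions from individual valuations.
\end{question}

\end{document}
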